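\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,enumitem}
\usepackage[margin=1in]{geometry}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\newcommand{\NN}{\mathbb Z_{\geq 0}}

\title{Hook products, rook strips and skew Jack functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Bravi and Gandini asked whether the Knop--Sahi positivity theorem extends to skew Jack functions: are the normalized monomial coefficients of $J_{\lambda/\mu}$ polynomials in $\alpha$ with non-negative integer coefficients? We prove two results:
\begin{enumerate}[label=\roman*)]
\item For every $n$ the answer is yes for all but finitely many pairs $\mu\subseteq\lambda$ with $|\lambda/\mu|=n$. The bounds are explicit and do not depend on the shape of $\lambda/\mu$.
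\item If no two boxes of $\lambda/\mu$ share a row or a column, the integral Jack binomial coefficient has all its non-zero roots in the open left half-plane. This proves the positivity conjecture of Chen and Sahi for these pairs, with no condition on their size.
\end{enumerate}
\end{abstract}
\maketitle

\section{Introduction}
Many quantities built from Jack functions are defined as rational functions of the parameter $\alpha$, but are known or expected to be polynomials with non-negative coefficients. Statements of this kind concern monomial expansions \cite{KS}, interpolation polynomials \cite{AF,NSS,CS} and structure constants \cite{Sta}. The basic result is the theorem of Knop and Sahi on the monomial coefficients of $J_\lambda$. The central open problem is Stanley's conjecture that $\langle J_\lambda,J_\mu J_\nu\rangle\in\NN[\alpha]$. Proofs of a product formula for this scalar product, when the classical Littlewood--Richardson coefficient equals one, have recently been announced \cite{Mic,Saf}.

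Bravi and Gandini \cite{BG} proposed an intermediate problem. Define $J_{\lambda/\mu}$ by $\langle J_{\lambda/\mu},f\rangle=\langle J_\lambda,J_\mu f\rangle$ and expand it in monomials:
\begin{align}\label{eq:v}
J_{\lambda/\mu}=\sum_\nu v_{\lambda/\mu,\nu}\,m_\nu,\qquad
\tilde v_{\lambda/\mu,\nu}:=v_{\lambda/\mu,\nu}/u_\nu,
\end{align}
where $u_\nu$ is the product of the factorials of the multiplicities of the parts of $\nu$. They asked whether $\tilde v_{\lambda/\mu,\nu}\in\NN[\alpha]$ always holds and checked this for $|\lambda|\leq 10$. They proved it for the leading monomial. They also proved it for three families of shapes: $\lambda/\mu$ a translate of a Young diagram, $\lambda$ a rectangle, and $\mu_i=\lambda_i$ for all $i<\ell(\mu)$. In each of these families the problem reduces to the Knop--Sahi theorem.

We do not answer the question in full. We show that for each size of the skew diagram it can fail for at most finitely many pairs, and we settle the coefficient of $m_{(1^n)}$ for all rook strips. Our arguments are analytic and do not give a combinatorial rule. They start from Stanley's tableau formula, whose terms are positive but have poles, and they control the cancellation of these poles.

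\subsection{Large inner partitions}
Let $d(\mu)$ be the side of the largest square contained in $\mu$.
\begin{thm}\label{thm:large}
There is an absolute constant $C$ with the following property. Let $\mu\subseteq\lambda$ and $n=|\lambda/\mu|\geq1$. Suppose that at least one of the following inequalities holds:
\begin{align}\label{eq:conditions}
\log|\mu|\geq Cn^{18},\qquad d(\mu)\geq Cn^{18},\qquad |\mu|^2\geq Cn^6\max(\lambda_1,\lambda_1')^3 .
\end{align}
Then $\tilde v_{\lambda/\mu,\nu}\in\NN[\alpha]$ for every $\nu$.
\end{thm}
For fixed $n$ the first inequality excludes only finitely many pairs $(\lambda,\mu)$. If the rows and columns of $\lambda$ have length $O(\sqrt{|\mu|})$, the third inequality allows $n$ to be of order $|\mu|^{1/12}$. We have not optimized the exponents or the constant, and the proof gives $C=10^{29}$.

The proof writes $v_{\lambda/\mu,\nu}$ as a polynomial of bounded degree times a long product of hook lengths. The product then acts like the multiplier $(1+\alpha)^N$ in P\'olya's theorem \cite{Pol}. That theorem is not enough here. There are infinitely many skew diagrams with $n$ boxes, even up to translation, and the poles in the tableau formula can approach $0$ or $\infty$. We therefore prove a uniform multiplier theorem, Theorem \ref{thm:mult}.

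\subsection{Rook strips}
The coefficient of $m_{(1^n)}$ is the integral form of the Jack binomial coefficient \cite{Las,OO}:
\begin{align}\label{eq:B}
B_{\lambda,\mu}(\alpha):=\tilde v_{\lambda/\mu,(1^n)}=\langle J_\mu,J_\mu\rangle\binom{\lambda}{\mu}_{\alpha}.
\end{align}
Up to a power of $\alpha$, it is the value at $\lambda$ of the integral interpolation Jack polynomial of $\mu$. Chen and Sahi \cite{CS} conjectured that $B_{\lambda,\mu}\in\NN[\alpha]$ and proved this for $n=1$. Non-negativity of the coefficients would also follow from a conjecture of Alexandersson and F\'eray \cite{AF}, who treated $\mu$ with one row. Naqvi and Sahi \cite{NS} found a formula when $\lambda/\mu$ occupies two rows.

We call $\lambda/\mu$ a \emph{rook strip} if it has at most one box in each row and in each column. Such a diagram can occupy any number of rows and columns.
\begin{thm}\label{thm:rook}
Let $\lambda/\mu$ be a rook strip. Then $B_{\lambda,\mu}(\alpha)\neq0$ whenever $\re\alpha\geq0$ and $\alpha\neq0$. Consequently $B_{\lambda,\mu}\in\NN[\alpha]$.
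\end{thm}
For example (see Section \ref{sec:example}):
\[
B_{(3,2,1),(2,1)}=\alpha^2\,(26\alpha^2+83\alpha+26).
\]

\subsection{Overview of the paper}
Section \ref{sec:sym} fixes the notation and separates the tableau formula into two factors. Theorem \ref{thm:rook} is proved in Section \ref{sec:rook}. Section \ref{sec:mult} contains the multiplier theorem, which we apply in Section \ref{sec:large} to prove Theorem \ref{thm:large}. An estimate on hook lengths is deferred to Appendix \ref{app:hooks}.

\section{Background on symmetric functions}\label{sec:sym}
Our conventions are those of \cite[Ch.~VI, \S10]{Mac}. The proofs use two known results about Jack functions, the Knop--Sahi theorem and the tableau formula. Both are stated below.

\subsection{Partitions}
We identify a partition $\lambda$ with its Young diagram in the English convention and write $\lambda'$ for its conjugate. The arm, the leg and the hook length of a box $s=(i,j)\in\lambda$ are:
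\[
a_\lambda(s)=\lambda_i-j,\qquad l_\lambda(s)=\lambda'_j-i,\qquad h_\lambda(s)=a_\lambda(s)+l_\lambda(s)+1 .
\]
A \emph{corner} is a box of hook length $1$. We also need the two deformed hook lengths and their ratio:
\[
c_\lambda(s)=\alpha\,a_\lambda(s)+l_\lambda(s)+1,\qquad
c'_\lambda(s)=\alpha\,(a_\lambda(s)+1)+l_\lambda(s),\qquad
b_\lambda(s)=\frac{c_\lambda(s)}{c'_\lambda(s)} .
\]
For $s\notin\lambda$ these three quantities are set equal to $1$.

\subsection{Jack functions}
The scalar product on symmetric functions over $\mathbb Q(\alpha)$ is $\langle p_\lambda,p_\mu\rangle=\delta_{\lambda,\mu}z_\lambda\alpha^{\ell(\lambda)}$. The Jack functions $J_\lambda$ are orthogonal and triangular in the monomial basis with respect to the dominance order. They are normalized so that the coefficient of $m_{(1^{|\lambda|})}$ is $|\lambda|!$. The Knop--Sahi theorem \cite{KS} says that $J_\lambda$ is a combination of the functions $u_\nu m_\nu$ with coefficients in $\NN[\alpha]$. It has the following standard consequence.
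\begin{lemma}\label{lem:int}
We have $\tilde v_{\lambda/\mu,\nu}\in\mathbb Z[\alpha]$ for all $\lambda,\mu,\nu$.
\end{lemma}
\begin{proof}
By M\"obius inversion on set partitions, the $\mathbb Z$-span of the $u_\nu m_\nu$ is $\mathbb Z[p_1,p_2,\dots]$. Hence $J_\lambda$ and $J_\mu$ lie in $\mathbb Z[\alpha][p_1,p_2,\dots]$. The adjoint of multiplication by $p_r$ is $\alpha r\,\partial/\partial p_r$, so $J_{\lambda/\mu}$ lies in the same ring.
\end{proof}

\subsection{The tableau formula}
A tableau $T$ of shape $\lambda/\mu$ and weight $\nu$ is a chain $\mu=\lambda^0\subset\dots\subset\lambda^{\ell(\nu)}=\lambda$ in which $\lambda^k/\lambda^{k-1}$ is a horizontal strip with $\nu_k$ boxes. We say that step $k$ is \emph{active} at a box $s$ if $s\in\lambda^{k-1}$ and the strip $\lambda^k/\lambda^{k-1}$ meets the row of $s$ but not its column. Stanley's formula \cite[Theorem 6.3]{Sta}, in the form given in \cite[Ch.~VI, \S\S7, 10]{Mac}, reads:
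\begin{align}\label{eq:tableau}
v_{\lambda/\mu,\nu}=\sum_T\prod_{s\in\lambda}w_T(s),\qquad
w_T(s):=c_\lambda(s)\,c'_\mu(s)\prod_{k\text{ active at }s}\frac{b_{\lambda^{k-1}}(s)}{b_{\lambda^k}(s)} .
\end{align}
An active step keeps the leg $l$ of $s$ fixed and increases its arm from $a$ to some $a'>a$. Its factor in \eqref{eq:tableau} is:
\begin{align}\label{eq:step}
\frac{(a\alpha+l+1)\,((a'+1)\alpha+l)}{((a+1)\alpha+l)\,(a'\alpha+l+1)} .
\end{align}

Let $X$ be the set of boxes of $\lambda$ whose row and column both meet $\lambda/\mu$. It contains $\lambda/\mu$ and has at most $n^2$ elements. The following factorization is contained in the proof of the translation formula of \cite{BG}. For binomial coefficients, compare the stem and leaf decomposition of \cite{NS}.
\begin{lemma}\label{lem:factor}
We have:
\begin{align}\label{eq:factor}
v_{\lambda/\mu,\nu}=M_{\lambda,\mu}\sum_T\prod_{s\in X}w_T(s),\qquad
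M_{\lambda,\mu}:=\prod_{s\in\mu\setminus X}\big(\alpha\,a_\mu(s)+l_\lambda(s)+1\big)\big(\alpha\,(a_\lambda(s)+1)+l_\mu(s)\big).
\end{align}
\end{lemma}
\begin{proof}
If the row of $s$ misses $\lambda/\mu$, no step is active at $s$. Then $w_T(s)=c_\lambda(s)c'_\mu(s)$ and $a_\lambda(s)=a_\mu(s)$. If the column of $s$ misses $\lambda/\mu$, the product over active steps telescopes to $b_\mu(s)/b_\lambda(s)$. Then $w_T(s)=c_\mu(s)c'_\lambda(s)$ and $l_\lambda(s)=l_\mu(s)$. In both cases $w_T(s)$ is the factor displayed in \eqref{eq:factor}.
\end{proof}

\section{Rook strips and a zero-free half-plane}\label{sec:rook}
For a rook strip, the sum in \eqref{eq:factor} is the partition function of $n$ points on an interval with a complex pair interaction. We show that for $\re\alpha\geq0$ the interaction is weak enough to keep the partition function away from zero.

\subsection{A symmetrization formula}
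Number the boxes of the rook strip $\lambda/\mu$ by $1,\dots,n$ from left to right. For $i<j$, suppose that box $j$ lies $a$ columns to the right of box $i$ and $l$ rows above it. Then $a,l\geq j-i$. Define:
\begin{align}\label{eq:xy}
x_{ij}:=a\alpha+l,\qquad y_{ij}:=x_{ij}^2-\alpha^2+\alpha-1,\qquad
\epsilon_{ij}=-\epsilon_{ji}:=\frac{\alpha(\alpha-1)}{x_{ij}\,y_{ij}} .
\end{align}
The next formula is the Jack limit of the evaluation of a shuffle product at box contents. See \cite{FT}, and \cite{GG} for skew Macdonald functions in this form. We give a direct derivation.
\begin{prop}\label{prop:sym}
For a rook strip we have:
\begin{align}\label{eq:sym}
B_{\lambda,\mu}=M_{\lambda,\mu}\prod_{i<j}y_{ij}\cdot\int_{[0,1]^n}\prod_{i<j}\big(1+\epsilon_{ij}\sgn(\tau_j-\tau_i)\big)\,d\tau .
\end{align}
\end{prop}
\begin{proof}
The tableaux of weight $(1^n)$ are the $n!$ orders in which the boxes can be added. The set $X$ consists of the $n$ boxes, each of weight $1$, and of one box $s$ for each pair $i<j$. This box lies in the column of $i$ and the row of $j$. Its arm and leg are $(a-1,l-1)$ in $\mu$ and $(a,l)$ in $\lambda$. Writing $x=x_{ij}$, we get $c_\lambda(s)c'_\mu(s)=(x+1)(x-1)$.

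The only active step at $s$ is the addition of $j$. At that step the leg equals $l$ if $i$ has already been added, and $l-1$ otherwise. By \eqref{eq:step} the two values of $w_T(s)$ are, respectively:
\[
\frac{(x-1)(x+\alpha)(x-\alpha+1)}{x}=y_{ij}(1+\epsilon_{ij}),\qquad
\frac{(x+1)(x-\alpha)(x+\alpha-1)}{x}=y_{ij}(1-\epsilon_{ij}).
\]
The integral in \eqref{eq:sym} is the average over all orders, which accounts for the division by $u_{(1^n)}=n!$.
\end{proof}
\begin{lemma}\label{lem:eps}
If $\re\alpha\geq0$ and $\alpha\neq0$, then $x_{ij}y_{ij}\neq0$ and:
\begin{align}\label{eq:eps}
|\epsilon_{ij}|\leq\delta_{|i-j|},\qquad \delta_d:=\frac1{d\,(2d^2+1)} .
\end{align}
\end{lemma}
\begin{proof}
Let $d=j-i>0$. Since $a,l\geq d$, we have:
\[
|x_{ij}|^2=a^2|\alpha|^2+2al\re\alpha+l^2\geq d^2|\alpha+1|^2\geq d^2|\alpha-1|^2 .
\]
Also $y_{ij}/\alpha=(a^2-1)\alpha+(2al+1)+(l^2-1)/\alpha$ has real part at least $2d^2+1$.
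\end{proof}

\subsection{Non-vanishing of the partition function}
We bound the arguments of conditional partition functions by induction, as in \cite{Bar}. The interactions of a point are restored one at a time, as in \cite{Wei}.

By a \emph{sector of angle} $\theta<\pi$ we mean a set $\{re^{\mathrm i\varphi}:r>0,\ \varphi_0\leq\varphi\leq\varphi_0+\theta\}$. If a bounded measurable function takes its values in a sector, then its integral over any interval of positive length lies in that sector. If $A$ and $B$ lie in the closure of a sector of angle $\theta$ and are not both zero, the law of cosines gives:
\begin{align}\label{eq:cos}
\left|\frac{B-A}{B+A}\right|\leq\max\big(1,\tan(\theta/2)\big).
\end{align}
Introduce the angles:
\[
\phi_1:=2\arcsin\tfrac13,\qquad \phi_d:=2\arcsin\big(\tfrac32\delta_d\big)\quad(d\geq2),\qquad \Phi:=2\sum_{d\geq1}\phi_d .
\]
We have $\phi_1<0.68$ and $\sum_{d\geq2}\delta_d\leq\frac1{18}+\frac12\sum_{d\geq3}d^{-3}\leq\frac1{18}+\frac1{25}$. Since $\arcsin z\leq1.01z$ for $0\leq z\leq\frac1{12}$, this gives $\sum_{d\geq2}\phi_d<0.29$. Therefore:
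\begin{align}\label{eq:angles}
\Phi<1.94,\qquad \tan(\Phi/2)<\tfrac32,\qquad \Phi-\phi_1<1.26<\tfrac\pi2 .
\end{align}
\begin{dfn}
Fix numbers $\epsilon_{ij}=-\epsilon_{ji}$ satisfying \eqref{eq:eps}. A model consists of a non-empty set $V\subseteq\{1,\dots,n\}$ and, for each $i\in V$, a bounded measurable function $f_i$ on $[0,1]$ with values in a sector of a given angle $\theta_i$. Its partition function is:
\[
Z=\int_{[0,1]^V}\prod_{i\in V}f_i(\tau_i)\prod_{\substack{i,j\in V\\ i<j}}\big(1+\epsilon_{ij}\sgn(\tau_j-\tau_i)\big)\,d\tau .
\]
The marginal $F_i(t)$ is the same integral with $\tau_i=t$ held fixed. The load of $i$ is $\Theta_i:=\theta_i+\sum_{j\in V\setminus\{i\}}\phi_{|i-j|}$.
\end{dfn}
\begin{lemma}\label{lem:sector}
Suppose that all loads of a model are at most $\Phi$. Then each $F_i$ takes its values in a sector of angle $\Theta_i$. In particular $Z\neq0$.
\end{lemma}
\begin{proof}
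We use induction on $|V|$. For $|V|=1$ we have $F_i=f_i$. Otherwise fix $i$ and $t$, and write $V\setminus\{i\}=\{j_1,\dots,j_k\}$. For $0\leq m\leq k$, let the $m$-th model be the model on $V\setminus\{i\}$ in which, for each $p\leq m$, the function $f_{j_p}(\tau)$ is multiplied by $1+\epsilon_{ij_p}\sgn(\tau-t)$. Denote its partition function by $Z_m$.

The extra factor takes its values in a sector of angle $\phi_{|i-j_p|}$, so we increase $\theta_{j_p}$ by this amount. In the $m$-th model the load of $j_p$ is then $\Theta_{j_p}$ for $p\leq m$, and $\Theta_{j_p}-\phi_{|i-j_p|}$ for $p>m$. The induction hypothesis applies to all these models, so every $Z_m$ is non-zero.

Let $m\geq1$ and $d=|i-j_m|$. Let $F$ be the marginal at $j_m$ in the $(m-1)$-th model. Then:
\[
\frac{Z_m}{Z_{m-1}}=1+\epsilon_{ij_m}\frac{B-A}{B+A},\qquad A=\int_0^tF,\quad B=\int_t^1F .
\]
The values of $F$ lie in a sector of angle $\Phi-\phi_d$. By \eqref{eq:cos} and \eqref{eq:angles}, the fraction has modulus at most $1$ if $d=1$ and at most $\frac32$ if $d\geq2$. In both cases $|\arg(Z_m/Z_{m-1})|\leq\phi_d/2$. Finally:
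\[
F_i(t)=Z_0\,f_i(t)\prod_{m=1}^k\frac{Z_m}{Z_{m-1}} .
\]
Since $Z_0$ does not depend on $t$, the values of $F_i$ lie in a sector of angle $\Theta_i$.
\end{proof}
\begin{proof}[Proof of Theorem \ref{thm:rook}]
Let $\re\alpha\geq0$ and $\alpha\neq0$. The model with $V=\{1,\dots,n\}$, $f_i=1$ and $\theta_i=0$ has all loads at most $\Phi$. By Lemmas \ref{lem:eps} and \ref{lem:sector}, no factor in \eqref{eq:sym} vanishes. The real polynomial $B_{\lambda,\mu}$ is positive for $\alpha>0$ by \eqref{eq:tableau}, and it has no roots with positive real part. It is therefore a product of real factors of degree at most two with non-negative coefficients. Its coefficients are integers by Lemma \ref{lem:int}.
\end{proof}

\section{Multipliers with real roots}\label{sec:mult}
This section concerns only polynomials in one variable. Suppose that a polynomial acquires non-negative coefficients after multiplication by a few linear factors. We show that these factors can be replaced by any polynomial with non-positive roots whose variance, defined below, is large at the corresponding scales.

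We write $F\preceq G$ if $G-F$ has non-negative coefficients. We write $|F|$ for the polynomial whose coefficients are the absolute values of those of $F$.
\begin{dfn}
A multiplier is a polynomial $M=c\prod_t(\alpha+\gamma_t)$ with $c>0$ and all $\gamma_t\geq0$. Its variance at the scale $\rho>0$ is:
\begin{align}\label{eq:var}
\var_\rho(M):=\sum_t\frac{\rho\,\gamma_t}{(\rho+\gamma_t)^2} .
\end{align}
\end{dfn}

\subsection{Division by a linear factor}
A multiplier with large variance at the scale $\rho$ is almost divisible by $1+\alpha/\rho$, and the quotient has non-negative coefficients. The proof uses the classical probabilistic reading of polynomials with real roots, see e.g. \cite{Pit}.
\begin{lemma}\label{lem:div}
Let $w\geq1$ be an integer and let $M$ be a multiplier with $\var_\rho(M)\geq10^4w^2$. There are a polynomial $A$ and a real monomial $E=\eta\alpha^k$ such that:
\begin{align}\label{eq:div}
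M=(1+\alpha/\rho)\,A+E,\qquad 2w\,|E|\sum_{t=0}^w(\alpha/\rho)^t\preceq A .
\end{align}
\end{lemma}
\begin{proof}
After rescaling $\alpha$ and $M$ we may assume that $\rho=1$ and $M(1)=1$. Then $M=\sum_{j\in\mathbb Z}\pi_j\alpha^j$ is the generating function of a sum of independent Bernoulli variables. Its variance is $\sigma^2=\var_1(M)$, and $\sigma\geq100w$. From $|1-p+pe^{\mathrm i\varphi}|^2=1-2p(1-p)(1-\cos\varphi)$ we obtain:
\begin{align}\label{eq:decay}
|M(e^{\mathrm i\varphi})|\leq e^{-\sigma^2(1-\cos\varphi)}\leq e^{-2\sigma^2\varphi^2/\pi^2},\qquad |\varphi|\leq\pi .
\end{align}
Put $d_j=\pi_j-\pi_{j+1}$, and let $\pi_k$ be a largest coefficient. Fourier inversion and Chebyshev's inequality give:
\begin{align}\label{eq:local}
|d_j|\leq\frac1{2\pi}\int_{\mathbb R}|\varphi|\,e^{-2\sigma^2\varphi^2/\pi^2}d\varphi\leq\frac1{\sigma^2},\qquad
\pi_k\geq\frac{3/4}{4\sigma+1}\geq\frac1{6\sigma} .
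\end{align}

Multiplication by $\alpha+\gamma$ with $\gamma\geq0$ does not increase the number of sign changes in the sequence of coefficients. Applied to $(1-\alpha)M$, this shows that $(\pi_j)$ is unimodal. Applied to $(1-\alpha)^2M$, it shows that $(d_j)$ consists of at most three monotone pieces. Hence $\sum_j|d_j-d_{j+1}|\leq6/\sigma^2$.

Set $\eta=(-1)^kM(-1)$. Then $|\eta|\leq e^{-2\sigma^2}$ by \eqref{eq:decay}, and $A=(M-\eta\alpha^k)/(1+\alpha)$ is a polynomial. Computing its coefficients from the bottom for $j<k$ and from the top for $j\geq k$, we find:
\[
A_j=\pi_j-\pi_{j-1}+\pi_{j-2}-\cdots\quad(j<k),\qquad
A_j=\pi_{j+1}-\pi_{j+2}+\pi_{j+3}-\cdots\quad(j\geq k).
\]
All of them are non-negative by unimodality. For $k\leq j\leq k+w$, the bounds above give:
\[
2A_j=\pi_{j+1}+(d_{j+1}-d_{j+2})+(d_{j+3}-d_{j+4})+\cdots
\geq\frac1{6\sigma}-\frac{w+1}{\sigma^2}-\frac6{\sigma^2}\geq\frac1{12\sigma} .
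\]
Since $1/(24\sigma)\geq2we^{-2\sigma^2}$, this proves \eqref{eq:div}.
\end{proof}

\subsection{Several linear factors}
We now divide by several factors at once, giving each of them its own share of the multiplier.
\begin{thm}\label{thm:mult}
Let $1\leq m\leq w$ be integers, let $\rho_1,\dots,\rho_m>0$ and let $L\in\mathbb R[\alpha]$. Suppose that $U:=L\prod_{i=1}^m(1+\alpha/\rho_i)$ has degree at most $w$ and non-negative coefficients. Let $M$ be a multiplier such that:
\begin{align}\label{eq:hyp}
\var_{\rho_i}(M)\geq2\cdot10^4\,mw^2,\qquad i=1,\dots,m .
\end{align}
Then $ML$ has non-negative coefficients.
\end{thm}
\begin{proof}
We may take $M$ monic and $\gamma_1\leq\gamma_2\leq\cdots$. Let $M_i$ be the product of the factors $\alpha+\gamma_t$ with $t\equiv i \pmod m$. For any $\rho$, the terms of \eqref{eq:var} form a unimodal sequence bounded by $\frac14$. Extended by zeros on both sides, this sequence has total variation at most $\frac12$. Its sums over two residue classes therefore differ by at most $\frac12$, and:
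\[
\var_{\rho_i}(M_i)\geq\frac1m\var_{\rho_i}(M)-\frac12\geq10^4w^2 .
\]
Put $D_i=1+\alpha/\rho_i$ and $K_i=\sum_{t=0}^w(\alpha/\rho_i)^t$. By Lemma \ref{lem:div} we can write $M_i=D_iA_i+E_i$ with $2w|E_i|K_i\preceq A_i$. Expanding the product of the $M_i$ gives:
\begin{align}\label{eq:expand}
ML=\sum_{S\subseteq\{1,\dots,m\}}\ \prod_{i\notin S}A_i\prod_{i\in S}E_i\cdot\frac{U}{\prod_{i\in S}D_i} .
\end{align}
The last fraction is a polynomial of degree at most $w$. Expanding each $1/D_i$ as a geometric series, we see that:
\[
\left|\frac{U}{\prod_{i\in S}D_i}\right|\preceq U\prod_{i\in S}K_i .
\]
Let $G=U\prod_iA_i\succeq0$ be the term of \eqref{eq:expand} with $S=\varnothing$. The term indexed by any $S$ is then bounded coefficientwise in absolute value by $(2w)^{-|S|}G$. It follows that:
\[
ML\succeq\left(2-\Big(1+\frac1{2w}\Big)^m\right)G\succeq(2-e^{1/2})\,G\succeq0 .\qedhere
\]
\end{proof}

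\section{Skew Jack functions and hook products}\label{sec:large}
We return to an arbitrary skew diagram $\lambda/\mu$ with $n\geq1$ boxes. First we find a small common denominator for the sum in \eqref{eq:factor}. Then we estimate the variance of $M_{\lambda,\mu}$ at the roots of this denominator and apply Theorem \ref{thm:mult}.

\subsection{A common denominator}
\begin{lemma}\label{lem:den}
For every $\nu$ we have $v_{\lambda/\mu,\nu}=M_{\lambda,\mu}U/D$, where:
\begin{enumerate}[label=\roman*)]
\item $U$ has degree at most $6n^2$ and non-negative coefficients;
\item $D$ is a multiplier of degree at most $4n^2$, and its non-zero roots $-\rho$ satisfy $1/\lambda_1\leq\rho\leq\lambda'_1$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $s\in X$ let $(a_0,l_0)=(a_\mu(s),l_\mu(s))$ if $s\in\mu$, and $(a_0,l_0)=(0,0)$ otherwise. Define:
\[
D_s:=\prod_{a=a_0+1}^{a_\lambda(s)}\ \prod_{l=l_0}^{l_\lambda(s)}(a\alpha+l)(a\alpha+l+1),\qquad D:=\prod_{s\in X}D_s .
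\]
Suppose that the row and the column of $s$ contain $r$ and $c$ boxes of $\lambda/\mu$ respectively. Then $\deg D_s\leq2r(c+1)\leq4rc$. Summing over $X$ gives $\deg D\leq4n^2$. The bounds on the roots follow from the definition of $D_s$.

Distinct active steps at $s$ have distinct initial arms and distinct final arms. Their denominators in \eqref{eq:step} therefore use distinct factors of $D_s$. Hence $D_sw_T(s)$ is a product of at most $\deg D_s+2$ polynomials of degree at most one with non-negative coefficients. Since $|X|\leq n^2$, the polynomial $U=\sum_T\prod_{s\in X}D_sw_T(s)$ has the required properties.
\end{proof}

\subsection{The variance of the hook product}
Let $\mu^\circ$ be the set of boxes of $\mu$ which are not corners. Define:
\begin{align}\label{eq:Sigma}
t_s:=\rho\,\frac{a_\mu(s)+1}{l_\mu(s)+1},\qquad
\Sigma_\mu(\rho):=\sum_{s\in\mu^\circ}\min(t_s,t_s^{-1}),\qquad
H(\mu):=\sum_{s\in\mu^\circ}\frac1{h_\mu(s)} .
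\end{align}
\begin{prop}\label{prop:criterion}
If $\Sigma_\mu(\rho)\geq3\cdot10^7n^6$ for all $\rho\in[1/\lambda_1,\lambda_1']$, then $\tilde v_{\lambda/\mu,\nu}\in\NN[\alpha]$ for every $\nu$.
\end{prop}
\begin{proof}
Let $s\in\mu^\circ$ have arm $a$ and leg $l$ in $\mu$. If $l\geq1$ and the row of $s$ misses $\lambda/\mu$, then $s$ contributes the factor $(a+1)\alpha+l$ to $M_{\lambda,\mu}$. If $a\geq1$ and the column of $s$ misses $\lambda/\mu$, then $s$ contributes $a\alpha+l+1$. In either case the root $-\gamma$ of this factor has $\gamma$ within a factor $2$ of $(l+1)/(a+1)$. Thus:
\[
\frac{\rho\gamma}{(\rho+\gamma)^2}\geq\frac14\min\Big(\frac\rho\gamma,\frac\gamma\rho\Big)\geq\frac18\min(t_s,t_s^{-1}).
\]
Any other box of $\mu^\circ$ lies in $X$, or is the last box of $\mu$ in a row or a column that meets $\lambda/\mu$. There are at most $n^2+2n\leq3n^2$ such boxes. Therefore:
\begin{align}\label{eq:varM}
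\var_\rho(M_{\lambda,\mu})\geq\tfrac18\big(\Sigma_\mu(\rho)-3n^2\big).
\end{align}

Take $U$ and $D$ from Lemma \ref{lem:den}. We may assume that $U\neq0$. Write $D=D'D''$, where $D'$ is the monic greatest common divisor of $D$ and $U$, and put $L=U/D'$. The polynomials $L$ and $D''$ are coprime, and $v_{\lambda/\mu,\nu}$ is a polynomial by Lemma \ref{lem:int}. Hence $D''$ divides $M_{\lambda,\mu}$, and $v_{\lambda/\mu,\nu}=ML$ with the multiplier $M=M_{\lambda,\mu}/D''$.

Removing a linear factor lowers the variance by at most $\frac14$. So \eqref{eq:varM} gives $\var_\rho(M)\geq3\cdot10^6n^6$ for all $\rho\in[1/\lambda_1,\lambda'_1]$.

Let $-\rho_1,\dots,-\rho_m$ be the non-zero roots of $D'$, listed with multiplicity, so that $m\leq4n^2$. Up to a positive constant, $L\prod_i(1+\alpha/\rho_i)$ is $U$ divided by a power of $\alpha$. It has non-negative coefficients and degree at most $w:=6n^2$. If $m=0$, then $L\succeq0$ and so $ML\succeq0$. If $m\geq1$, the same conclusion follows from Theorem \ref{thm:mult}, because $2\cdot10^4mw^2\leq3\cdot10^6n^6$. Lemma \ref{lem:int} completes the proof.
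\end{proof}
It remains to show that $\Sigma_\mu(\rho)$ is large on the whole interval of scales, whatever the shape of $\mu$.
\begin{lemma}\label{lem:hooks}
Let $\mu$ be a non-empty partition.
\begin{enumerate}[label=\roman*)]
\item We have $H(\mu)\geq\frac12\log|\mu|-1$ and $H(\mu)\geq\frac13(d(\mu)-1)$.
\item If $H(\mu)\geq(32n)^{3/2}$ and $(\mu_1+n)^{-1}\leq\rho\leq\mu_1'+n$, then $\Sigma_\mu(\rho)\geq\frac1{42}H(\mu)^{1/3}$.
\end{enumerate}
\end{lemma}
We prove this in Appendix \ref{app:hooks}.
\begin{proof}[Proof of Theorem \ref{thm:large}]
Take $C=10^{29}$ and let $\rho\in[1/\lambda_1,\lambda_1']$. Under either of the first two conditions in \eqref{eq:conditions}, part i) of Lemma \ref{lem:hooks} gives $H(\mu)\geq10^{28}n^{18}$. Since $\lambda_1\leq\mu_1+n$ and $\lambda'_1\leq\mu'_1+n$, part ii) gives $\Sigma_\mu(\rho)\geq3\cdot10^7n^6$.

Suppose that the third condition holds. Put $R=\max(\lambda_1,\lambda'_1)$ and $k=\lfloor|\mu|/(4R)\rfloor$, so that $k\geq1$. At most $2kR\leq|\mu|/2$ boxes of $\mu$ have arm or leg smaller than $k$. Each of the other boxes lies in $\mu^\circ$ and satisfies $\min(t_s,t_s^{-1})\geq(k+1)/R^2$. Hence:
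\[
\Sigma_\mu(\rho)\geq\frac{|\mu|^2}{8R^3}\geq3\cdot10^7n^6 .
\]
In all three cases Proposition \ref{prop:criterion} applies.
\end{proof}

\subsection{Example}\label{sec:example}
The cancellation of poles is already visible for $\lambda=(2,1)$ and $\mu=(1)$. The two tableaux of weight $(1,1)$ give:
\[
v_{(2,1)/(1),(1,1)}=\frac{2\alpha(2\alpha+1)}{\alpha+1}+\frac{2\alpha(\alpha+2)}{\alpha+1}=6\alpha .
\]
For $\lambda=(3,2,1)$ and $\mu=(2,1)$ we have $M_{\lambda,\mu}=1$ and:
\[
x_{12}=x_{23}=\alpha+1,\quad x_{13}=2\alpha+2,\qquad y_{12}=y_{23}=3\alpha,\quad y_{13}=3\alpha^2+9\alpha+3 .
\]
The integral in \eqref{eq:sym} equals $1+\frac13(\epsilon_{12}\epsilon_{13}+\epsilon_{13}\epsilon_{23}-\epsilon_{12}\epsilon_{23})$. Therefore:
\[
B_{(3,2,1),(2,1)}=27\alpha^2(\alpha^2+3\alpha+1)-\alpha^2(\alpha-1)^2=\alpha^2\,(26\alpha^2+83\alpha+26).
\]
The poles at $\alpha=-1$ cancel and leave a correction with coefficients of both signs. By Theorem \ref{thm:rook}, such corrections never destroy positivity for a rook strip.

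\appendix
\section{A hook length estimate}\label{app:hooks}
Here we prove Lemma \ref{lem:hooks}. Write $H=H(\mu)$.

For part i), list the boxes of $\mu$ by increasing hook length. Each box comes after all the other boxes of its hook, so the $k$-th box has hook length at most $k$. The corners come first, and there are $c\leq\sqrt{2|\mu|}$ of them. Hence:
\[
H\geq\sum_{k=c+1}^{|\mu|}\frac1k\geq\log\frac{|\mu|+1}{c+1}\geq\frac12\log|\mu|-1 .
\]
The hooks of the $d(\mu)$ diagonal boxes are disjoint, and all but possibly the last have length $h\geq3$. Such a hook contains at most two corners, and each of its boxes has hook length at most $h$. It therefore contributes at least $(h-2)/h\geq\frac13$ to $H$.

For part ii), note that $\Sigma_\mu(\rho)=\Sigma_{\mu'}(1/\rho)$, so we may assume $\rho\leq1$. Then $\min(t_s,t_s^{-1})\geq\rho/h_\mu(s)$ for every box, and $\Sigma_\mu(\rho)\geq\rho H$. This settles the case $\rho\geq H^{-2/3}$.

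Now let $1/\rho>H^{2/3}\geq32n$ and put $K=\lfloor1/(2\rho)\rfloor$. Then $K\geq16$, $K\geq1/(3\rho)$ and $K\leq1/\rho-n\leq\mu_1$. Let $q_1\geq\dots\geq q_K$ be the heights of the last $K$ columns of $\mu$, and let $Y$ be the set of their boxes. Every $s\in Y$ has $t_s\leq\rho K\leq1$. Counting $a_\mu(s)+1$ as the number of boxes in the row of $s$ weakly to its right, we get:
\begin{align}\label{eq:columns}
\sum_{s\in Y}\frac{a_\mu(s)+1}{l_\mu(s)+1}=\sum_{1\leq j\leq j'\leq K}\ \sum_{i=1}^{q_{j'}}\frac1{q_j-i+1} .
\end{align}
Put $k_j=\lfloor\log_2q_j\rfloor$, and let $e_j$ be the number of $j'>j$ with $k_{j'}=k_j$. For $j'=j$ the inner sum in \eqref{eq:columns} is a harmonic number and is at least $1+k_j/2$. For $j'>j$ with $k_{j'}=k_j$ it is at least $q_{j'}/q_j\geq\frac12$. There are at most $K$ corners in $Y$, and each contributes $1$ to the left side. Therefore:
\[
\Sigma_\mu(\rho)\geq\frac\rho2\sum_{j=1}^K(k_j+e_j).
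\]
The pairs $(k_j,e_j)$ are distinct points of $\NN^2$. For $K\geq16$, at most $K/2$ points of $\NN^2$ have coordinate sum less than $\sqrt K/2$. We conclude that:
\[
\Sigma_\mu(\rho)\geq\frac{\rho K^{3/2}}8\geq\frac{\rho^{-1/2}}{8\cdot3^{3/2}}\geq\frac{H^{1/3}}{42} .
\]

\begin{thebibliography}{99}
\bibitem{AF} P. Alexandersson and V. F\'eray. Shifted symmetric functions and multirectangular coordinates of Young diagrams. \emph{J. Algebra}, 483, 2017.
\bibitem{Bar} A. Barvinok. \emph{Combinatorics and Complexity of Partition Functions}. Springer, 2016.
\bibitem{BG} P. Bravi and J. Gandini. Some combinatorial properties of skew Jack symmetric functions. \emph{Electron. J. Combin.}, 29(2):P2.24, 2022.
\bibitem{CS} H. Chen and S. Sahi. Interpolation polynomials, binomial coefficients, and symmetric function inequalities. arXiv:2403.02490.
\bibitem{FT} B. Feigin and A. Tsymbaliuk. Equivariant $K$-theory of Hilbert schemes via shuffle algebra. \emph{Kyoto J. Math.}, 51, 2011.
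\bibitem{GG} A. Garbali and A. Gunna. Shuffle algebras, lattice paths and Macdonald functions. Preprint, 2023.
\bibitem{KS} F. Knop and S. Sahi. A recursion and a combinatorial formula for Jack polynomials. \emph{Invent. Math.}, 128:9--22, 1997.
\bibitem{Las} M. Lassalle. Une formule du bin\^ome g\'en\'eralis\'ee pour les polyn\^omes de Jack. \emph{C. R. Acad. Sci. Paris S\'er. I}, 310, 1990.
\bibitem{Mac} I. G. Macdonald. \emph{Symmetric Functions and Hall Polynomials}. Oxford University Press, second edition, 1995.
\bibitem{Mic} R. Mickler. StanleyConjecture: Lean 4 formalization of Stanley's conjectures on Jack Littlewood--Richardson coefficients. GitHub repository, 2026.
\bibitem{NS} Y. Naqvi and S. Sahi. A combinatorial formula for certain binomial coefficients for Jack polynomials. Preprint, 2018.
\bibitem{NSS} Y. Naqvi, S. Sahi and E. Sergel. Interpolation polynomials, bar monomials, and their positivity. \emph{Int. Math. Res. Not.}, 2023.
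\bibitem{OO} A. Okounkov and G. Olshanski. Shifted Jack polynomials, binomial formula, and applications. \emph{Math. Res. Lett.}, 4:69--78, 1997.
\bibitem{Pit} J. Pitman. Probabilistic bounds on the coefficients of polynomials with only real zeros. \emph{J. Combin. Theory Ser. A}, 77:279--303, 1997.
\bibitem{Pol} G. P\'olya. \"Uber positive Darstellung von Polynomen. \emph{Vierteljschr. Naturforsch. Ges. Z\"urich}, 73:141--145, 1928.
\bibitem{Saf} N. Safonkin. Remarks on Stanley's conjecture for Macdonald polynomials. arXiv:2612.37640.
\bibitem{Sta} R. P. Stanley. Some combinatorial properties of Jack symmetric functions. \emph{Adv. Math.}, 77:76--115, 1989.
\bibitem{Wei} D. Weitz. Counting independent sets up to the tree threshold. In \emph{Proceedings of STOC 2006}, 140--149.
\end{thebibliography}
\end{document}
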